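\documentclass[10pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\NG}{N_{\rm Ge}}
\begin{document}

\title{A sum rule for the soft vibrational modes of sodium thiogermanate networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how many low-frequency modes a network of corner-sharing GeS$_4$ tetrahedra loses when a small amount of Na$_2$S is added. If each sodium ion forms $z$ stiff bonds, each Na$_2$S unit removes $z-9/2$ modes, one half of its contribution to Maxwell's count, whatever the masses and force constants. The rule holds on logarithmic average between a frequency set by the sodium concentration and the frequency of the stiff bonds, with an error bound independent of the sample size. We prove it for every network whose local Green's functions stay bounded at low frequency, with and without an isolated Na$_2$S unit. We then verify this hypothesis for the $\beta$-cristobalite network with arbitrarily disordered masses and force constants. A linear bound on the integrated density of states of the parent network is by itself enough to show that the loss cannot asymptotically exceed $z-9/2$.
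\end{abstract}
PACS numbers: 61.43.Fs, 63.50.Lm

\section{Introduction}

Glasses of composition $x$Na$_2$S--$(1-x)$GeS$_2$ conduct sodium well at room temperature, and the ions move through a network with many soft vibrations. The modifier acts on these vibrations in two opposite ways: it cuts Ge--S--Ge bridges, and its ions tie neighbouring sulfur atoms together. Which effect wins, and by how many modes?

Blaineau and Jund \cite{bj} computed the vibrational density of states (VDOS) of eight 258-atom samples from first principles. They found that sodium fills the region between the acoustic and optic bands and depletes the soft modes around the boson peak. They linked the depletion to the breaking of connections and left it open to confirmation. First-principles spectra have since been obtained for sodium silicates \cite{kilymis}, again sample by sample.

On the analytical side, constraint counting \cite{thorpe,bauchy} estimates the number of floppy modes, but gives no count at finite frequency. Networks of corner-sharing tetrahedra are isostatic, and simulations show that their VDOS has a low-frequency plateau \cite{trachenko,mizuno}. Variational arguments give the scale on which excess constraints erode such a plateau \cite{wnw}. Effective-medium and random-matrix theories give a shape for the eroded spectrum \cite{wyart,during,mao,beltukov}. These are scaling arguments or mean-field treatments of springs added or removed singly. A modifier is a strong composite defect, which removes constraints and brings in both constraints and atoms.

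In this paper we prove a sum rule for such defects in three dimensions, with no effective-medium approximation. It gives the sign and the size of the effect reported in \cite{bj} in the dilute regime, and it changes the interpretation: the depletion comes from cross-linking by sodium and requires $z>9/2$. The factor one half in the rule can be read off the mean-field spectra (section 3.4). To our knowledge it has not been proved for a finite-dimensional network, nor obtained for modifiers. We borrow the doubled dynamical matrix from Kane and Lubensky \cite{kl}, and the use of determinant ratios from the Lifshitz--Krein theory of the spectral shift. Similar half-integers are known from Levinson's theorem and from the Witten index \cite{bolle}.

Section 2 defines the model. Section 3 states and proves the sum rule, verifies its hypotheses for an explicit network, and draws the consequences for the VDOS. Section 4 gives the conclusions and the limits of the result.

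\section{Model}

The parent network consists of $\NG$ tetrahedra in a periodic box, each sulfur atom being shared by two of them. The stiff constraints are the nine internal coordinates of each tetrahedron and the lengths of the Na--S bonds. In mass-weighted coordinates the dynamical matrix is
\begin{equation}
D=C^{T}C+W .
\end{equation}
The matrix $C$ has one row for each of the $m$ stiff constraints and one column for each of the $n$ coordinates. Frequencies are measured in units of a typical stiff frequency, so the entries of $C$ are bounded. The symmetric matrix $W$ has finite range and contains the weak forces, such as bending at sulfur and prestress. We assume $D\ge0$ in every configuration. In the parent, $m=n=9\NG$.

Inserting Na$_2$S at a bridge $i$ replaces the bridging atom by two non-bridging ones and adds two sodium ions, with $z_i$ and $z_i'$ bonds. This adds nine coordinates and changes $m-n$ by
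\begin{equation}
\Delta_i=z_i+z_i'-9 .
\end{equation}
The insertion may also change $C$ and $W$ in any way within a bounded distance of $i$. We fix $M$ possible sites, a positive fraction of all bridges, and write $2z-9$ for the mean of $\Delta_i$ over them. Each site is occupied independently with probability $p\le1/2$. Thus $x/(1-x)=pM/\NG$, and $p$ is of the order of $x$.

Let $J$ be the set of occupied sites and $\NN_J(\omega)$ the number of modes of frequency at most $\omega$. The change in this number per Na$_2$S unit, and its logarithmic average, are
\begin{equation}
\sigma(\omega)=\frac{\mathbb{E}\,\NN_J(\omega)-\NN_\emptyset(\omega)}{pM},\qquad
\bar\sigma(\omega_1,\omega_2)=\frac{1}{\ln(\omega_2/\omega_1)}\int_{\omega_1}^{\omega_2}\sigma(\omega)\frac{d\omega}{\omega}.
\end{equation}

For $s>0$ we introduce a matrix whose indices are the coordinates and the constraints together:
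\begin{equation}
L_J(s)=\left(\begin{array}{cc}s+W/s&-C^T\\ C&s\end{array}\right),\qquad
\det L_J=s^{m-n}\det(D+s^2). \label{det}
\end{equation}
Its inverse is the Green's function $G_J(s)$. We fix a lower cut-off $\omega_0<1$ such that $\omega_0^2\ge2\|W\|$ in every configuration. For $s\ge\omega_0$ the symmetric part of $L_J$ is at least $s/2$. Hence $L_J$ and all its principal submatrices have inverses of norm at most $2/s$.

Insertion $i$ deletes a set $R_i$ of indices and adds a set $T_i$. An index whose entries are altered is counted as deleted and added again. Let $B_i$ be the set of remaining indices coupled to $R_i$ or $T_i$. We put $\Lambda_i=R_i\cup B_i$ and $\Lambda_i'=T_i\cup B_i$, and let $\nu$ bound their sizes. The sites are far enough apart for the sets $\Lambda_i\cup\Lambda_i'$ to be disjoint.

Write $G[\Lambda]$ for a principal submatrix. Our hypothesis is that, for $\omega_0\le s\le1$,
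\begin{equation}
\frac1M\sum_i\|G_\emptyset(s)[\Lambda_i]\|\le a,\qquad
\frac1M\sum_i\|G_{\{i\}}(s)[\Lambda'_i]\|\le a. \label{hyp}
\end{equation}
The coordinate block of $G$ is $s(D+s^2)^{-1}$. Up to a factor $\pi/2$, this is the local VDOS at zero frequency, smoothed over a width $s$. The other blocks are the corresponding responses involving the bond tensions. The first condition therefore expresses a plateau of finite height. The second says that an isolated Na$_2$S unit does not bind a vibration or a self-stress at zero frequency. Neither condition involves more than one defect.

Below, $K$ denotes constants that depend only on $a$, $\nu$, $\NG/M$ and the bound on the entries of $C$. They never depend on the size of the box, on $p$, or on the frequencies.

\section{Results}

\subsection{Number of soft modes}

\begin{theorem}
Let $\max(p,\omega_0)\le\omega_1<\omega_2\le1$.

(i) If (\ref{hyp}) holds, then
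\begin{equation}
\left|\bar\sigma(\omega_1,\omega_2)+z-\frac92\right|\le\frac{K}{\ln(\omega_2/\omega_1)}. \label{rule}
\end{equation}

(ii) Instead of (\ref{hyp}), assume only that $\NN_\emptyset(\omega)\le a\NG\,\omega$ for $\omega\ge\omega_0$. Then, whatever the geometry of the insertions,
\begin{equation}
\bar\sigma(\omega_1,1)\ge\frac92-z-K\,\frac{1+\ln\ln(e/\omega_1)}{\ln(1/\omega_1)}.
\end{equation}

(iii) Let the parent be a crystal with $W=0$, and let all insertions be lattice translates of one another. Assume that (\ref{hyp}) holds with $\omega_0\to0$ as the box grows. Then, for every fixed $\lambda>1$,
\begin{equation}
\bar\sigma(\omega,\lambda\omega)\to\frac92-z
\end{equation}
when first the box size tends to infinity, and then $\omega\to0$ with $p/\omega\to0$.
\end{theorem}

Part (iii) says that in a periodic parent the rule holds on every window of fixed relative width, however narrow. The limit in the box size may be taken as an upper or a lower limit.

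\subsection{Derivation of the sum rule}

By (\ref{det}), the logarithmic derivative of $\det L$ is Maxwell's count plus twice a smoothed number of modes. We show that $\ln\det L$ changes by only a bounded amount per defect. The two terms must then cancel on average.

\paragraph{Adding one defect.} For $i\notin J$ define
\[
f_i(J,s)=\ln\det L_{J\cup\{i\}}(s)-\ln\det L_J(s).
\]
Write $L=L_J$, $L'=L_{J\cup\{i\}}$ and $G=G_J$, and drop the index $i$. The matrices $L$ and $L'$ share a block $L_O$, where $O$ consists of the indices outside $R$ and $T$. The Schur complement formulas give
\begin{equation}
\det L_O=\det L\,\det G_{RR},\qquad
L_O^{-1}=G_{OO}-G_{OR}G_{RR}^{-1}G_{RO}, \label{schur}
\end{equation}
and
\[
\det L'=\det L_O\,\det\left(L'_{TT}-L'_{TB}(L_O^{-1})_{BB}L'_{BT}\right).
\]
Combining them, we obtain
\begin{equation}
e^{f_i(J,s)}=\det\left(\begin{array}{cc}G_{RR}&-G_{RB}L'_{BT}\\ L'_{TB}G_{BR}&L'_{TT}-L'_{TB}G_{BB}L'_{BT}\end{array}\right). \label{poly}
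\end{equation}
This is a polynomial of degree at most $d=2\nu$ in the entries of $G_J[\Lambda_i]$. Its coefficients do not depend on $J$ and are bounded for $\omega_0\le s\le1$. Exchanging the two networks gives the same kind of formula for $e^{-f_i}$. Therefore
\begin{eqnarray}
f_i(J,s)\le K+d\ln\left(1+\|G_J[\Lambda_i]\|\right),\nonumber\\
-f_i(J,s)\le K+d\ln\left(1+\|G_{J\cup\{i\}}[\Lambda'_i]\|\right). \label{two}
\end{eqnarray}
In particular $|f_i(J,1)|\le K$, since $\|G(1)\|\le2$.

\paragraph{Dependence on frequency.} The dynamical matrices before and after an insertion share a principal submatrix that omits at most $\nu$ indices from each. Eigenvalue interlacing gives $|\NN_{J\cup\{i\}}-\NN_J|\le\nu$, and hence $|\sigma|\le\nu$.

Let $k(t)=1/(2\cosh^2t)$, so that $\int k\,dt=1$ and $\int|t|k\,dt=\ln2$. For a mode of frequency $\omega_j$,
\[
\frac{s^2}{s^2+\omega_j^2}=\int_{\omega_j}^\infty k\left(\ln\frac\omega s\right)\frac{d\omega}{\omega}.
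\]
Differentiating (\ref{det}) thus yields
\begin{equation}
s\,\partial_s\ln\det L_J=m-n+2\int_0^\infty k\left(\ln\frac\omega s\right)\NN_J(\omega)\frac{d\omega}\omega . \label{trace}
\end{equation}
It follows that $|s\,\partial_sf_i|\le\kappa$ for a constant $\kappa\ge1$.

\paragraph{Influence of the other defects.} For $q\le p$, let $\langle\cdot\rangle_q$ denote the average over a uniformly chosen site $i$ and a set $J$ that contains every other site independently with probability $q$. Put
\[
\epsilon_i(J,s)=\|G_J[\Lambda_i]-G_\emptyset[\Lambda_i]\|.
\]

Let $O$ now be the set of indices common to $L_J$ and $L_\emptyset$. By (\ref{schur}), each of $G_J[O]$ and $G_\emptyset[O]$ differs from $L_O^{-1}$ by a matrix of rank at most $\nu|J|$. Their difference has rank at most $2\nu|J|$ and norm at most $4/s$, so its trace norm is at most $8\nu|J|/s$. The sets $\Lambda_i$ with $i\notin J$ are disjoint subsets of $O$, and hence
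\[
\sum_{i\notin J}\epsilon_i(J,s)\le 8\nu|J|/s .
\]
We average over $J$ and divide by $M(1-q)$ to condition on $i\notin J$. This gives
\begin{equation}
\langle\epsilon\rangle_q\le16\nu p/s . \label{eps}
\end{equation}

Now assume (\ref{hyp}) and set
\[
h_i(s)=1+\|G_\emptyset[\Lambda_i]\|+\|G_{\{i\}}[\Lambda'_i]\|,\qquad \langle h\rangle\le1+2a .
\]
By (\ref{two}), $|f_i(\emptyset,s)|\le K+d\ln h_i$. The polynomial (\ref{poly}) is therefore at least $e^{-K}h_i^{-d}$ at $G_\emptyset$. If $\epsilon_i\le1$, replacing $G_\emptyset$ by $G_J$ changes it by at most $Kh_i^d\epsilon_i$. So there is a constant $K_1\ge1$ such that
\begin{equation}
|f_i(J,s)-f_i(\emptyset,s)|\le K_1h_i^{2d}\epsilon_i
\quad\mbox{whenever}\quad K_1h_i^{2d}\epsilon_i\le1 . \label{close}
\end{equation}

\paragraph{Rare configurations.} Nearby defects may make the determinant ratio very small. We control this by moving to a higher frequency. Take $\max(p,\omega_0)\le s\le1$, let $u$ be large, and put $s'=\min(1,se^{u/2\kappa})$. Then
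\[
|f_i(J,s)-f_i(J,s')|\le u/2 .
\]

If $s'=1$, we have $|f_i(J,s)|\le K+u/2\le u$. Otherwise $p/s'\le e^{-u/2\kappa}$, and we put $t=e^{u/(8\kappa d)}$. By Markov's inequality and (\ref{eps}), both $h_i\le t$ and $K_1t^{2d}\epsilon_i\le1$ hold at $s'$, except with probability at most
\[
(1+2a)e^{-u/(8\kappa d)}+16\nu K_1e^{-u/4\kappa}.
\]
When both hold, (\ref{close}) gives $|f_i(J,s')|\le K+u/8\kappa+1\le u/2$. In all cases, uniformly in $q\le p$,
\begin{equation}
{\rm Prob}\left(|f_i(J,s)|>u\right)\le Ke^{-u/(8\kappa d)} . \label{tail}
\end{equation}
Thus $\langle|f|\rangle_q\le K$.

By (\ref{eps}), (\ref{close}) and the bound on $\langle h\rangle$, the difference $f_i(J,s)-f_i(\emptyset,s)$ tends to zero in probability as $p/s\to0$. The tail bound (\ref{tail}), which also covers $q=0$, turns this into
\begin{equation}
\langle|f_i(J,s)-f_i(\emptyset,s)|\rangle_q\to0\qquad\mbox{as }p/s\to0, \label{dilute}
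\end{equation}
uniformly in all other parameters.

\paragraph{Proof of (i).} Define
\begin{equation}
F(s)=\frac{\mathbb{E}\ln\det L_J(s)-\ln\det L_\emptyset(s)}{pM}=\frac1p\int_0^p\langle f\rangle_q\,dq . \label{F}
\end{equation}
The second equality follows by differentiating the expectation with respect to the occupation probability. Hence $|F(s)|\le K$. Averaging (\ref{trace}) gives
\begin{equation}
sF'(s)=2z-9+2\int_0^\infty k\left(\ln\frac\omega s\right)\sigma(\omega)\frac{d\omega}\omega . \label{Fp}
\end{equation}

We integrate over $\ln s$ in the interval $I=[\ln\omega_1,\ln\omega_2]$. The indicator function of $I$ satisfies $\|k*1_I-1_I\|_{L^1}\le2\int|t|k\,dt=2\ln2$. Since $|\sigma|\le\nu$,
\begin{equation}
\left|F(\omega_2)-F(\omega_1)-(2z-9+2\bar\sigma)\ln\frac{\omega_2}{\omega_1}\right|\le4\nu\ln2 . \label{int}
\end{equation}
This proves (\ref{rule}).

\paragraph{Proof of (ii).} Equations (\ref{two}), (\ref{eps}), (\ref{F}) and (\ref{int}) did not use (\ref{hyp}). Let $G^0$ be the Green's function of the parent with $W$ omitted, and let $\mu_j$ be the singular values of its square matrix $C$. The trace norm of $G^0$ is $2\sum_j(s^2+\mu_j^2)^{-1/2}$.

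The resolvent identity and $\|G_\emptyset\|\,\|W\|/s\le1$ give $\|G_\emptyset\|_1\le2\|G^0\|_1$. Weyl's inequality gives $s^2+\mu_j^2\ge(s^2+\omega_j^2)/2$. Therefore
\[
\sum_i\|G_\emptyset[\Lambda_i]\|\le\|G_\emptyset\|_1\le K\int_0^\infty\frac{\NN_\emptyset(\omega)\,\omega\,d\omega}{(s^2+\omega^2)^{3/2}}\le K\NG\ln\frac es .
\]
In the last step we bounded $\NN_\emptyset$ by $a\NG s$ below $s$, by $a\NG\omega$ between $s$ and 1, and by $9\NG$ above 1.

The first line of (\ref{two}), the bound (\ref{eps}) and Jensen's inequality now give $F(\omega_1)\le K+d\ln\ln(e/\omega_1)$. Since $F(1)\ge-K$, the claim follows from (\ref{int}) with $\omega_2=1$.

\paragraph{Proof of (iii).} For fixed $s$, the local entries of $G_\emptyset$ converge as the box grows. The limits are Brillouin-zone integrals of functions that are rational in $s$ and in the sines and cosines of the wave-vector components. These integrands are globally subanalytic.

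Cluckers and Miller \cite{cm} proved that parametric integrals of such functions are finite sums of products of globally subanalytic functions and logarithms of positive ones. Functions of this kind are definable in the o-minimal structure $\mathbb{R}_{\rm an,exp}$ \cite{ddm}, so in one variable they are monotone near $s=0$. This applies to the polynomial (\ref{poly}). By (\ref{hyp}) and (\ref{two}) it lies between two positive constants. Hence $f(\emptyset,s)$ has, in infinite volume, a finite limit $f_0$ as $s\to0$.

Take any sequence with $\omega\to0$, $p/\omega\to0$ and boxes growing fast enough. By (\ref{dilute}) and (\ref{F}), $F(\omega e^t)\to f_0$ for every $t$. The functions $\sigma(\omega e^t)+z-9/2$ of $t$ are uniformly bounded. By (\ref{Fp}), integrated over an arbitrary interval, each of their weak-$*$ limit points $\tau$ satisfies $k*\tau=0$.

The Fourier transform of $k$ is $(\pi\xi/2)/\sinh(\pi\xi/2)$, which has no zero. By Wiener's theorem the translates of $k$ span a dense subspace of $L^1$, so $\tau=0$. Thus
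\begin{equation}
\int\varphi(t)\,\sigma(\omega e^t)\,dt\to\left(\frac92-z\right)\int\varphi(t)\,dt\qquad\mbox{for every }\varphi\in L^1 . \label{weak}
\end{equation}
Taking for $\varphi$ the indicator function of $[0,\ln\lambda]$ completes the proof. \hfill$\square$

\subsection{The cristobalite network}

We now verify (\ref{hyp}) for a three-dimensional network. In ideal $\beta$-cristobalite the anions occupy the points
\[
(0,0,0),\quad(0,1,1),\quad(1,0,1),\quad(1,1,0)
\]
and their translates by the lattice generated by $(0,2,2)$, $(2,0,2)$ and $(2,2,0)$. The edges of the tetrahedra line up into straight chains, and three chains with independent directions pass through each anion. In a cubic box each chain closes after $\ell$ edges. Such chains are the known source of the soft modes of this lattice \cite{review}.

To \emph{slide} a chain means to give all its anions the same displacement component along it, leaving their components along the other chains at zero. The remaining atoms of each tetrahedron follow rigidly, and no tetrahedron is distorted. Near a cut bridge, the six half-chains that end there can slide separately.

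We use a fixed finite set of insertion geometries. In each of them every sodium ion has three bonds with independent directions, and the following finite-dimensional condition holds.

\begin{quote}
(I) Any prescribed elongations of the Na--S bonds can be produced by displacing the two ions and sliding the nearby chains and half-chains.
\end{quote}

\begin{theorem}
Let the masses, the Na--S force constants and the eigenvalues of the $9\times9$ stiffness matrices of the tetrahedra vary arbitrarily between two positive constants. Let the atoms be displaced arbitrarily from the above geometry by at most a small distance $\theta$. Then (\ref{hyp}) holds with
\[
\omega_0=K_0/\ell+\theta+(2\|W\|)^{1/2},
\]
and $\NN_\emptyset(\omega)\le a\NG\omega$ for $\omega\ge\omega_0$. The constants $a$ and $K_0$ depend only on the two bounds and on the insertion geometries. Condition (I) can be met for all $z_i,z_i'\in\{3,4,5,6\}$.
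\end{theorem}

We prove that all entries of $G_\emptyset$ and $G_{\{i\}}$ are bounded. The bound on $\NN_\emptyset$ then follows from $\NN_\emptyset(s)\le2s\,{\rm Tr}\,[s(D+s^2)^{-1}]$.

\paragraph{Removing the disorder.} Let $L_1$ and $L_2$ have symmetric parts at least $s/A$, and let $\|L_1-L_2\|\le As$. For either inverse, $v\cdot Gv=(LGv)\cdot Gv\ge(s/A)|Gv|^2$, and the same bound holds with $G^Tv$ in place of $Gv$. The identity $G_2-G_1=G_1(L_1-L_2)G_2$ then gives
\begin{equation}
|(G_2-G_1)_{\alpha\beta}|\le A^2\sqrt{(G_1)_{\alpha\alpha}(G_2)_{\beta\beta}} . \label{comp}
\end{equation}
Suppose that the entries of $G_1$ are bounded by $b$. Taking $\alpha=\beta$ shows that $(G_2)_{\beta\beta}\le(1+A^2)^2b$. A second use of (\ref{comp}) bounds all entries of $G_2$.

Now suppose that $C=UC_0V+O(\theta)$ in norm, where $U$, $V$ and their inverses are bounded and of finite range. Put $Z={\rm diag}(V,U^T)$. Then $L=Z^T\tilde LZ$, and $\tilde L$ has symmetric part at least a constant times $s$. For $s\ge\omega_0$ it differs by $O(s)$ from
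\[
L_0=\left(\begin{array}{cc}s&-C_0^T\\C_0&s\end{array}\right).
\]
By (\ref{comp}) it is enough to bound the entries of $L_0^{-1}$. We may thus choose any convenient local coordinates and constraints in the ideal geometry.

\paragraph{The parent.} For each anion we use its three displacement components along the chains. For each Ge atom we use its displacement relative to the barycentre of its four anions. As internal coordinates of a tetrahedron we take these three relative components and the six edge elongations. Then $C_0$ is the direct sum of an identity matrix and of the difference operators $\nabla$ of the chains. The identity part contributes bounded entries to $L_0^{-1}$.

On a chain we number vertices and edges alternately, so that
\[
(L_0w)_j=sw_j+w_{j+1}-w_{j-1}.
\]
Put $s=2\sinh\eta$. On the infinite chain the response to a unit source at $j=0$ is $e^{-\eta|j|}/(2\cosh\eta)$, multiplied by $(-1)^j$ for $j<0$. Closed chains follow by periodic summation. Open chains follow by the method of images, with the reflection $w_j\to(-1)^jw_{-j}$. In both cases the entries are bounded for $s\ell\ge1$.

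\paragraph{One insertion.} Cutting a bridge removes one anion and its six edges, which opens three chains. Each of the two affected tetrahedra keeps a triangle of bridging atoms. We measure its Ge atom and its non-bridging atom relative to the rigid motion of this triangle. For each sodium ion we use the elongations of three independent bonds as coordinates. All these new coordinates are themselves constraints, so they only enlarge the identity part of $C_0$.

After local row operations, the remaining $z_i+z_i'-6$ bonds form rows $Y$ that act only on nearby chain coordinates. Without these rows the Green's function is bounded, as shown above. With them it is still bounded provided that the Schur complement
\[
\Sigma=s+Y\,s(\nabla^T\nabla+s^2)^{-1}Y^T
\]
has a bounded inverse.

Given a vector $y$, condition (I) supplies a sliding motion $v$ with $Yv=y$ and amplitudes $O(|y|)$. We taper $v$ linearly to zero over about $1/s$ edges along each chain, which is possible for $s\ell\ge K_0$. Then $|\nabla v|^2+s^2|v|^2\le A's|y|^2$ for a constant $A'$. The Cauchy--Schwarz inequality gives
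\[
y\cdot\Sigma y\ge\frac{s\,(y\cdot Yv)^2}{|\nabla v|^2+s^2|v|^2}\ge\frac{|y|^2}{A'} .
\]
Hence $\|\Sigma^{-1}\|\le A'$, which proves (\ref{hyp}).

\paragraph{Explicit insertions.} Cut the bridge at the origin and keep the two non-bridging atoms close to it. Place one ion at the cavity centre $c=(-3,1,1)/2$. Bond it to one non-bridging atom, to $(0,1,1)$ and to $(-1,-1,0)$. These bonds point approximately along $(3,-1,-1)$, $(3,1,1)$ and $(1,-3,-1)$, which are independent. Bond it also to the first $z_i-3$ anions $r$ of the following list, all of which lie at the same distance from $c$.

\begin{center}
\begin{tabular}{cccc}
anion $r$ & chain direction & motion $v$ under sliding & $(r-c)\cdot v$\\ \hline
$(-3,1,0)$ & $(1,1,0)$ & $(1,1,1)$ & $-3/2$\\
$(-3,0,1)$ & $(1,0,1)$ & $(1,1,1)$ & $-3/2$\\
$(-1,2,1)$ & $(0,1,-1)$ & $(1,1,-1)$ & $3/2$
\end{tabular}
\end{center}

The second ion is obtained by inversion through the origin, with $z_i'$ in place of $z_i$. Each listed chain contains no other neighbour of either ion and no atom of the two cut tetrahedra. Sliding it therefore changes exactly one Na--S bond length, by a non-zero amount. The first three bonds of each ion are adjusted by moving that ion. This proves (I). \hfill$\square$

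Condition (I) is the non-vanishing of a minor that depends analytically on the positions of the inserted atoms. It therefore holds for almost all positions with this bonding pattern.

\subsection{Redistribution of the vibrational density of states}

Per formula unit of the glass, and on average over a wide window, the sum rule reads
\begin{equation}
\NN_x(\omega)\simeq(1-x)\,\NN_0(\omega)-x\left(z-\frac92\right).
\end{equation}
Sodium depletes the soft modes when $z>9/2$ and adds to them when $z<9/2$. For $z=3$ the ions are attached without constraining the network, so only the cut remains. Each broken bridge then \emph{adds} $3/2$ modes. In this model the breaking of connections works against the depletion seen in \cite{bj}, and the depletion must come from the Na--S cross-links. Part (ii) reaches the same conclusion from a bound on the VDOS of the parent alone.

The relative effect does not vanish with the concentration. Take the network of Theorem 2 with $z>9/2$ and $\omega_0\le p$. Choose $\lambda$ such that $K/\ln\lambda=(z-9/2)/2$, and let $p\le1/\lambda$. By (\ref{rule}), there is a frequency between $p$ and $\lambda p$ below which at least $pM(z-9/2)/2$ modes are missing on average. The parent has at most $a\NG\lambda p$ modes there. A fixed fraction of them therefore disappears, however small $x$ is.

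The rule also says how many modes accumulate higher up. Identify the optic band with the top $4\NG$ modes, one per Ge--S bond, as in \cite{mizuno}. An insertion leaves this number unchanged and adds nine modes in all. The range between the soft modes and the optic band thus gains $z+9/2$ modes per Na$_2$S. The two sodium ions have a total spectral weight of 6, so at least $z-3/2$ of this gain is motion of Ge and S. This range is wider than the 200--300~cm$^{-1}$ zone assigned to sodium in \cite{bj}.

The harmonic heat capacity is an integral of $\NN$ against an integrable kernel in $\ln\omega$. In the limit of part (iii), with $k_BT=\hbar\omega$, equation (\ref{weak}) shows that each Na$_2$S unit lowers it by $(z-9/2)k_B$.

Finally we compare with mean-field theory \cite{wyart,during,beltukov}. There a plateau of height $g_0$ becomes $g_0(1-\omega_*^2/\omega^2)^{1/2}$ above an edge $\omega_*$, so the missing weight is $\pi g_0\omega_*/2$. In the Marchenko--Pastur law $\omega_*=(m-n)/(\pi g_0)$, and this weight equals $(m-n)/2$, in agreement with (\ref{rule}). Theorem 1 shows that the weight is exact under (\ref{hyp}), whether or not the mean-field shape is.

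\section{Conclusion}

We have turned the depletion of soft modes by sodium into a quantitative law for dilute Na$_2$S in a corner-sharing network. Each unit removes $z-9/2$ modes, independently of masses, force constants and sample size. Broken bridges increase the number of soft modes, and only sodium ions with more than $9/2$ stiff bonds on average reverse the sign. The law follows from (\ref{hyp}) for any network. It is proved without that assumption for cristobalite networks with arbitrary disorder in masses and force constants.

The result has limits. It needs a frequency window above both $x$ and $\omega_0$, so it does not cover $x=0.33$ and $x=0.5$, where the simulated depletion is largest. For melt-quenched networks (\ref{hyp}) remains a hypothesis. Real GeS$_2$ has edge-sharing tetrahedra and appreciable bending forces at sulfur, both of which narrow the window. Long-range Coulomb forces and long-range relaxation around the ions are not included. The number $z$ counts stiff bonds, which need not equal the geometric coordination \cite{bauchy}. Both conditions in (\ref{hyp}) can be tested on the dynamical matrices of a parent sample and of the same sample with one Na$_2$S unit, and this is the natural next step.

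\end{document}
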